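# All-pairs minimum cuts from a uniform sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenneth-Mordoch and Krauthgamer proved that all-pairs minimum cuts in a simple graph can be found with Õ(n^{3/2}) cut queries. We give a short, self-contained proof, with the explicit bound O(n^{3/2} log n). The algorithm samples vertex pairs uniformly and splits the sample greedily, fewer than √n times. It uses no expanders, cut sparsifiers or friendly cut sparsifiers. The same lemmas give their two-pass streaming theorem, again with no black box, and a shorter proof of their fully dynamic theorem.

## 1. Results and previous work

Throughout, G = (V,E) is a simple unweighted graph on n ≥ 2 vertices. Write e(A,B) for the number of edges between disjoint sets A and B, and put cut_G(S) = e(S, V∖S). A *cut query* returns cut_G(S). Let λ_G(s,t) be the minimum value of an s–t cut. In weighted graphs, edges are counted with their weights.

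A *sparsifier* of G is a weighted graph H on a superset of V such that, for all distinct s,t ∈ V:

- λ_H(s,t) = λ_G(s,t), and
- every minimum s–t cut of H restricts to a minimum s–t cut of G.

Knowing H solves the all-pairs minimum cut problem, for both values and cuts.

**Theorem 1 (cut queries).** A sparsifier with O(n^{3/2}) edges can be found with O(n^{3/2} log n) cut queries, with failure probability n^{−Ω(√n)}.

**Theorem 2 (streaming).** Such a sparsifier can be found in two passes over a stream of edge insertions and deletions, using O(n^{3/2} log² n) bits, with failure probability 1/poly(n).

**Theorem 3 (dynamic).** A Gomory–Hu tree of G can be maintained deterministically under edge insertions and deletions in n^{3/2+o(1)} worst-case time per update.

These are the three main theorems of Kenneth-Mordoch and Krauthgamer [KK26, Theorems 1.2, 1.7 and 1.5], who state the first two with bounds Õ(n^{3/2}). As there, Theorems 1 and 2 bound queries and space, not running time. A remark in Section 5 gives polynomial-time versions.

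**Previous work.** Earlier query bounds were Õ(n^{5/3}) [RSW18] and Õ(n^{8/5}) [JNS26] for a single pair, and Õ(n^{7/4}) for all pairs [KK25]. As far as I know, Õ(n^{3/2}) is still the best bound even for a single pair (see [Ken26]), and [KK26] has the only previous proofs of the three theorems.

Those proofs construct a friendly cut sparsifier [AKT22]. They then show, by a case analysis, that a suitable minimum cut becomes friendly after one terminal is moved. The table compares the ingredients.

| Model | Construction in [KK26] | Construction here |
|---|---|---|
| Cut queries | Friendly cut sparsifier from [KK25], built on a cut-query expander decomposition | One uniform sample and greedy splitting |
| Streaming | Recursive expander decomposition of contracted multigraphs, power cut sparsifiers [FKM23], streaming cut sparsifiers | Two uniform samples, greedy splitting and power sums |
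| Dynamic | The same recursion, a robustness lemma for friendliness, and two static algorithms | Direct calls to the same two kinds of static algorithm |

**What is new.** We need only a partition with few edges between parts such that, for each pair s,t, some minimum s–t cut removes at most √n vertices from each part. A uniform sample is enough to find this partition, although it need not approximate the cuts of G. We use an upper tail bound for fewer than n² fixed cuts, and a crude lower tail bound for all partitions. Once the partition is known, a short parity-free counting argument replaces the case analysis.

**Borrowed ideas.** The hubs in Section 2 are the star transform of [KK26]. Discarding weakly attached vertices is the shaving step of [KT19, AKT22]. Our condition on parts is a form of unbreakability, as in [CLPPS14]. Uniform sampling for cuts goes back to [Kar99], and learning edges by binary search appears in [RSW18].

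## 2. Three lemmas

We use two facts about a minimum s–t cut of G.

- Its value is at most min(deg s, deg t) < n.
- Every vertex other than s and t has at least half of its neighbors on its own side. Otherwise, moving that vertex would give a smaller s–t cut.

### Hubs

Suppose we are given disjoint vertex sets, called *cores*. An edge is *kept* unless both of its ends lie in the same core. Form H from G as follows. For each core K, add a new vertex h_K, its *hub*, and replace every edge uv inside K by the path u–h_K–v. Merge parallel edges into weighted edges.

Thus H consists of the kept edges and at most n hub edges. The weight of vh_K is deg v minus the number of kept edges at v. So H can be built in linear time from the cores, the kept edges and the degrees.

**Lemma 4.** Suppose that for every pair s,t there is a minimum s–t cut of G such that, for each core K, the set K∖{s,t} lies on one side. Then H is a sparsifier.

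*Proof.* A cut that separates u from v cuts the path u–h_K–v. Hence

$$\operatorname{cut}_H(X)\ge \operatorname{cut}_G(X\cap V)\quad\text{for every } X\subseteq V(H). \tag{1}$$

Take the promised s–t cut, and put each hub h_K on the side containing K∖{s,t}. The path u–h_K–v contributes the same amount as the edge uv, unless u and v are both opposite h_K. That would force {u,v} = {s,t}, which is impossible because s and t are on different sides.

So λ_H(s,t) ≤ λ_G(s,t). Together with (1), this gives both properties of a sparsifier. ∎

### Cores

A cut S *breaks* a set C if both C∩S and C∖S have more than √n vertices. A partition P of V is *good* if, for every pair s,t, some minimum s–t cut of G breaks no part of P.

Let ∂_G(P) be the number of edges between different parts. Let in(v) and out(v) be the numbers of neighbors of v inside and outside its part, so Σ_v out(v) = 2∂_G(P). Call v *anchored* if

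$$\operatorname{in}(v)\ge \operatorname{out}(v)+2\sqrt n .$$

**Lemma 5.** Let P be good, and let A be any set of anchored vertices. Take as cores the nonempty sets A∩C with C ∈ P. Then H is a sparsifier.

*Proof.* Fix s,t and a minimum s–t cut that breaks no part. For a part C, one side of the cut contains at most √n vertices of C. Let v ∈ A∩C lie on that side. Since G is simple, the number of neighbors of v on its own side is less than

$$\operatorname{out}(v)+\sqrt n\le \tfrac12\deg v .$$

So v is s or t. Hence (A∩C)∖{s,t} lies entirely on the other side, and Lemma 4 applies. ∎

Every kept edge joins two parts or has an end outside A. Therefore

$$\#\text{kept edges}\le \partial_G(P)+\sum_{v\notin A}\operatorname{in}(v). \tag{2}$$

If A is the set of all anchored vertices, then in(v) < out(v) + 2√n for every v ∉ A. In that case

$$\#\text{kept edges}\le 3\,\partial_G(P)+2n^{3/2}. \tag{3}$$

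### Splitting

**Lemma 6.** For every graph F on V and every k ≥ 0, there is a partition P with ∂_F(P) ≤ k√n such that no cut S with cut_F(S) ≤ k breaks a part.

*Proof.* Start with P = {V}. While some S with cut_F(S) ≤ k breaks a part C, replace C by C∩S and C∖S. Every new part has more than √n vertices, so there are fewer than √n splits. Each split adds at most k to ∂_F(P). ∎

## 3. Cut queries

It remains to find a good partition without knowing G. Put p = (ln n)/√n, which is less than 1.

> **Sample and split.** Select each vertex pair independently with probability p. Let F consist of the selected pairs that are edges of G. Apply Lemma 6 to F with k = 3pn, and return P.

**Lemma 7.** With probability 1 − n^{−Ω(√n)}, at most 2pn² pairs are selected, P is good, and ∂_G(P) ≤ 10n^{3/2}.

*Proof.* A binomial variable Z with mean μ satisfies E[e^Z] ≤ e^{(e−1)μ} ≤ e^{2μ} and E[e^{−Z}] ≤ e^{−(1−1/e)μ} ≤ e^{−μ/2}. By Markov's inequality, for a > 0,

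$$\Pr[Z\ge 2\mu+a]\le e^{-a},\qquad \Pr[Z\le \mu/2-a]\le e^{-a}. \tag{4}$$

The bound on the number of selected pairs follows by taking a = pn².

For each pair s,t, fix one minimum s–t cut of G before sampling. It has fewer than n edges. By (4), the probability that more than 3pn of them are in F is at most e^{−pn} = n^{−√n}. So, except with probability n^{2−√n}, every fixed cut has value at most k in F. None of them then breaks a part, and P is good.

There are at most nⁿ partitions of V. Apply the lower tail bound to each, with a = 2n ln n = 2pn^{3/2}. Except with probability n^{−n}, every partition Q satisfies

$$\partial_F(Q)>\tfrac p2\,\partial_G(Q)-2pn^{3/2}.$$

Our partition has ∂_F(P) ≤ 3pn^{3/2}, so ∂_G(P) < 10n^{3/2}. ∎

**Proof of Theorem 1.** For v ∉ B, three queries give

$$e(v,B)=\tfrac12\bigl(\operatorname{cut}_G(\{v\})+\operatorname{cut}_G(B)-\operatorname{cut}_G(B\cup\{v\})\bigr).$$

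If v has r neighbors in B, we can list them with O(1 + r log n) queries: halve B recursively, and discard halves that contain no neighbor. The algorithm has three steps.

1. Sample and split, testing each selected pair with three queries.
2. Query in(v) and out(v) for every v. Take the anchored vertices of each part as a core.
3. For every v, list its neighbors outside its core, or all its neighbors if it has no core. This finds the kept edges. Output H.

Suppose the conclusions of Lemma 7 hold. Then H is a sparsifier by Lemma 5, and by (3) it has at most 32n^{3/2} kept edges. Steps 1 and 3 use O(n^{3/2} log n) queries, and step 2 uses O(n). We abort if this budget is exceeded. ∎

The communication bound [KK26, Corollary 1.3] follows. If two players each hold part of E, one sends the selected pairs to the other. Both then run the algorithm, exchanging O(log n) bits per query. The total is O(n^{3/2} log² n) bits.

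## 4. Two passes

**Proof of Theorem 2.** We replace step 2 by a second sample, so that the cores are known after one pass.

*First pass.* Select two independent sets of pairs, each at rate p, and abort if either has more than 2pn² pairs. Store each selected pair with a bit that is flipped whenever that pair is updated. This gives independent samples F and F′ of the final graph, in O(n^{3/2} log² n) bits. Compute P from F as before; exhaustive search fits in this space. Assume the conclusions of Lemma 7.

*Choosing the cores.* Let in′(v) and out′(v) count the F′-neighbors of v inside and outside its part. Fix a constant c > 1 and put a = c ln n, so a/p = c√n. The sample F′ is independent of P. By (4), except with probability 4n^{1−c}, every v satisfies

$$\tfrac p2\operatorname{in}(v)-a<\operatorname{in}'(v)<2p\operatorname{in}(v)+a,$$

and the same inequalities for out. Define

$$A=\{v:\ \operatorname{in}'(v)\ge 4\operatorname{out}'(v)+9a\}.$$

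- If v ∈ A, then 2p·in(v) + a > 2p·out(v) + 5a. So in(v) > out(v) + 2c√n, and v is anchored.
- If v ∉ A, then (p/2)·in(v) − a < 8p·out(v) + 13a. So in(v) < 16·out(v) + 28c√n.

By Lemma 5, the cores A∩C give a sparsifier. By (2), it has at most R = ⌈(330 + 28c)n^{3/2}⌉ kept edges.

*Second pass.* Count the degrees, and recover the kept edges by the standard power-sum method (see [EG11]), as follows. Choose a prime q with n² < q < 2n², and label the vertex pairs by distinct nonzero residues x_e modulo q. For 0 ≤ j ≤ R, maintain Σ x_e^j mod q over the kept edges, ignoring updates inside a core. This takes O(R log n) bits.

At the end, the sum for j = 0 is the number r ≤ R of kept edges. Since r < q, Newton's identities determine the polynomial ∏(z − x_e) from the next r sums. Its roots identify the kept edges. Now build H. ∎

## 5. Fully dynamic graphs

A *Gomory–Hu tree* is a weighted tree on the vertices of a graph with the following property. For all s,t, any lightest edge on the s–t path has weight λ(s,t), and deleting it defines a minimum s–t cut.

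Like [KK26], we use deterministic static algorithms for expander decomposition and for Gomory–Hu trees.

**Fact A** ([LP20, Theorem 4.8], with unit demands and ε = 1/4; see also [LS21]). Given a simple n-vertex graph and φ > 0, one can deterministically find in Õ(n^{5/2}) time a partition with Õ(φn) edges between parts, such that for every part C and every B ⊆ C,

$$e(B,C\setminus B)\ge \varphi\min(|B|,|C\setminus B|).$$

**Fact B** ([AKL+25]). A Gomory–Hu tree of a graph with n vertices, m edges and polynomially bounded integer weights can be computed deterministically in (m+n)^{1+o(1)} time.

Fact A, which was also used in [AKT22], serves as an efficient substitute for Lemma 6.

**Proof of Theorem 3.** Apply Fact A with φ = 3√n to a snapshot G₀, obtaining P. Any cut that breaks a part has more than 3n edges in G₀.

Suppose G differs from G₀ in at most 2n edges. Every minimum s–t cut of G then has fewer than 3n edges in G₀. So P is good for G, and ∂_G(P) ≤ ∂_{G₀}(P) + 2n = Õ(n^{3/2}).

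*Maintaining P.* Divide the updates into epochs of n updates. During each epoch, compute in the background the partition for the graph at the start of that epoch, and list its edges between parts. Use this partition during the next epoch.

The background process has its own copy of the graph, which it first brings up to date by replaying the previous epoch. Spread evenly, its work is Õ(n^{3/2}) per update. As in [KK26], the graph starts empty, so the first epoch can use the partition into singletons.

*Building H after an update.* Store the degrees, and store the adjacency lists as balanced search trees. Every current edge between parts is either in the snapshot's list or among the at most 2n pairs updated since the snapshot. Checking these candidates gives all edges between parts. It therefore gives out(v), in(v) and the anchored vertices.

The remaining kept edges are found by scanning the adjacency lists of the unanchored vertices. By Lemma 5 and (3), we obtain a sparsifier H with Õ(n^{3/2}) edges in Õ(n^{3/2}) time. Fact B gives a Gomory–Hu tree of H in n^{3/2+o(1)} time.

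*Removing the hubs.* For each hub h in turn, contract a heaviest tree edge hy at h, and call the merged vertex y. A path between surviving vertices that used hy also used another edge at h, which is no heavier. So the minimum weight on that path is unchanged.

In the final tree on V, a lightest edge on the s–t path therefore has weight λ_H(s,t) = λ_G(s,t). In the original tree, this edge defined an s–t cut of H of that value. It now defines the restriction of that cut to V, which is a minimum s–t cut of G.

A part containing an anchored vertex has more than 2√n vertices, so there are fewer than √n hubs. The contractions thus take O(n^{3/2}) time in total. ∎

**Remark (polynomial time).** In Sections 3 and 4, one may replace Lemma 6 by Fact A, applied to F with φ = 3p√n. A cut with at most 3pn edges in F still breaks no part, and ∂_F(P) = Õ(pn^{3/2}). The proof of Lemma 7 then shows that P is good and ∂_G(P) = Õ(n^{3/2}). Both algorithms now run in polynomial time, with Õ(n^{3/2}) queries and space respectively. For the space bound, run the decomposition on F after the reduction below.

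The reduction is needed only because Fact A is stated without a space bound. The cited theorem runs in time, and hence space, O((m+n)^{5/4}) on an m-edge graph. Replace F by a union F₀ of ⌊3pn⌋+1 successive edge-disjoint maximal spanning forests and this can still be too large, so we do not claim the space bound for this variant. **The polynomial-time claim is therefore made for the cut-query algorithm only.** Theorem 2 itself does not use Fact A.

## 6. The structural theorem of [KK26]

The algorithms above never use friendly cuts. For completeness, we show that Lemma 4 also gives [KK26, Theorem 2.3], and hence its Theorem 2.1.

Call a cut *friendly* if every vertex has at least 1/6 of its neighbors on its own side. A *friendly cut sparsifier* is a partition of V, given with the m′ edges between its parts, such that every part lies on one side of every friendly cut of value at most 2n. In this section only, we adopt the standing assumption of [KK26] that no vertex has degree 1.

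**Proposition 8.** From a friendly cut sparsifier and the degrees of G, one can build a sparsifier with at most m′ + n edges in O(m′ + n) time.

*Proof.* Take the parts as cores. We verify the hypothesis of Lemma 4. Let S ∋ s be a minimum s–t cut, of value λ < n. If S is friendly, we are done. Otherwise a terminal violates friendliness, and by symmetry we may assume

$$e(s,V\setminus S)>\tfrac56\deg s\ge\tfrac56\lambda .$$

Shrink S to an inclusion-minimal minimum s–t cut; the inequality persists. Then X = S∖{s} has value less than λ. It is also friendly:

- The vertex s has more than 5/6 of its neighbors outside X.
- The vertex t has e(t,X) ≤ λ − e(s,V∖S) < λ/6 ≤ (deg t)/6.
- Every other vertex outside X has at least half of its neighbors outside S.
- By minimality, each v ∈ X has more than half of its neighbors in S. So deg v ≥ 2, and v has at least (deg v − 1)/2 ≥ (deg v)/6 neighbors in X.

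Each core K therefore lies on one side of X, so K∖{s} lies on one side of S. ∎
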